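\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Abel equations with step function coefficients]{On the number of limit cycles of Abel equations with periodic step function coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Pugh's problem for Abel equations whose coefficients are periodic step functions. For two steps we prove that the complete Abel equation has at most three limit cycles, which removes the hypothesis of a zero constant term from a theorem of Tian, Huang and Zhao. For $n$ steps we show that the maximum number of limit cycles lies between $n^{7/6}$ and $2^{Cn^2}$ when $n$ is large. The lower bound comes from compositions of exponentials, logarithms and affine maps with many fixed points, for which we raise the exponent $1.1105$ of Liu, Qin and Sun to $1.1679$. The same compositions give $m^{7/6}$ limit cycles for Abel equations with trigonometric coefficients of degree $m$, and $D^{7/3}$ limit cycles for planar polynomial systems of degree $D$.
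\end{abstract}

\maketitle

\section{Introduction and statements of main results}

A population whose growth law changes with the season is described by a scalar periodic equation that is autonomous within each season, see e.g. \cite{HZ,Xiao,THZ}. Cubic growth laws account for the Allee effect, and a constant term accounts for harvesting or stocking. This leads to the Abel equation
\begin{equation}\label{abel}
\frac{dx}{dt}=a(t)x^3+b(t)x^2+c(t)x+d(t)
\end{equation}
with $T$-periodic step function coefficients, that is, to
\begin{equation}\label{step}
\frac{dx}{dt}=f_i(x)=a_ix^3+b_ix^2+c_ix+d_i,\qquad t\in[T_{i-1},T_i),\quad i=1,\dots,n,
\end{equation}
where $0=T_0<\dots<T_n=T$. The Poincar\'e map $P$ sends $x(0)$ to $x(T)$. It is analytic and increasing, and its domain is an interval. A \emph{limit cycle} is a periodic solution given by an isolated zero of $P-\id$, and its \emph{multiplicity} is the order of this zero.

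Pugh's problem asks how many limit cycles \eqref{abel} can have. The answer is three if $a(t)$ keeps a strict sign \cite{Pliss,Lins,GL}, while Lins Neto \cite{Lins} showed that there is no bound in general. For step function coefficients, Tian, Huang and Zhao \cite[Theorem 1.5]{THZ} proved that the maximum is three when $n=2$ and $d_1=d_2=0$. Up to a translation, their second hypothesis says that the two seasons share an equilibrium. Our first result removes it.

\begin{theorem}\label{thA}
For $n=2$ and arbitrary real $a_i,b_i,c_i,d_i$, equation \eqref{step} has at most three limit cycles, counted with multiplicities. The bound is attained.
\end{theorem}

To treat more seasons, we first consider a simpler class of maps. A \emph{word of length $n$} is a composition
\[
A_n\circ\ell_n\circ A_{n-1}\circ\dots\circ\ell_1\circ A_0,\qquad \ell_i\in\{\exp,\log\},
\]
where the $A_i$ are increasing affine maps. Words can be approximated by compositions of translated power maps, which occur in the study of polycycles and canard cycles, see \cite{DR,Pan}. Recently Liu, Qin and Sun \cite{LQS} constructed compositions of $n$ such maps with at least a constant times $n^{1.1105}$ fixed points, by a computer-assisted argument. Our second result gives a larger exponent, with a proof that can be checked by hand.

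\begin{theorem}\label{thB}
For every $j\ge0$ there exist a word $P$ of length at most $5\cdot648^j$ and $1922^j$ disjoint compact intervals in its domain such that $P-\id$ has opposite signs at the two ends of each interval.
\end{theorem}

Thus words of length at most $n$ can have a constant times $n^{\vartheta}$ fixed points, where
\[
\vartheta=\frac{\log1922}{\log648}=1.1679\ldots>\frac76 .
\]
The general scheme of the proof is that of \cite{LQS}. One iterates on first variations of one-parameter families of words, conjugating simple flows by members of the previous family and keeping account of the cost of returning to the initial coordinate. There are three new points. The induction carries all positive powers of the variation at no extra length. The exponent of these powers is used to make each copy of the previous word produce four new zeros from each old one. Finally, the return is paid for only at every second stage.

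We give three applications of Theorem \ref{thB}.

\subsection*{Application 1}
Let $\mathcal H(n)$ be the supremum of the number of limit cycles of \eqref{step}. By Theorem \ref{thA}, $\mathcal H(2)=3$. The next result shows that the bound three fails from three seasons on, and that $\mathcal H(n)$ grows faster than the number of parameters.

\begin{theorem}\label{thC}
The following statements hold.
\begin{itemize}
\item[(i)] For every $n\ge2$, some equation \eqref{step} with all $d_i=0$ has at least $n+1$ limit cycles.
\item[(ii)] For every sufficiently large $n$, some equation \eqref{step} with all $c_i=d_i=0$ has at least $n^{7/6}$ limit cycles.
\item[(iii)] There is an absolute constant $C$ such that $\mathcal H(n)\le2^{Cn^2}$ for all $n$.
\end{itemize}
\end{theorem}

\subsection*{Application 2}
The classical Smale--Pugh problem concerns the equation
\begin{equation}\label{trig}
\frac{dx}{dt}=a(t)x^3+b(t)x^2,
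\end{equation}
where $a$ and $b$ are trigonometric polynomials of degree at most $m$. The best lower bound known to us is $4m-1$, due to Huang, Torregrosa and Villadelprat \cite{HTV}. The recent bounds of \cite{LH} for piecewise trigonometric coefficients are also linear in $m$.

\begin{theorem}\label{thD}
For every sufficiently large $m$, some equation \eqref{trig} has at least $m^{7/6}$ limit cycles.
\end{theorem}

\subsection*{Application 3}
Let $H(D)$ be the supremum of the number of limit cycles of planar polynomial vector fields of degree at most $D$. Christopher and Lloyd \cite{CL} obtained a lower bound of order $D^2\log D$, and \cite{LQS} obtained one of order $D^{2.221004}$. Combining Theorem \ref{thB} with the realization theorem of \cite{LQS} gives the following bound. It is the only statement here that depends on a result of that paper.

\begin{corollary}\label{corE}
$H(D)\ge D^{7/3}$ for every sufficiently large $D$.
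\end{corollary}

We do not determine $\mathcal H(n)$ for any $n\ge3$, and we do not know whether it is bounded by a polynomial in $n$. The exponent $\vartheta$ is not claimed to be optimal.

Section 2 contains the auxiliary results. Theorems \ref{thA} and \ref{thB} are proved in Section 3, and the applications in Section 4. Statements (i) and (iii) of Theorem \ref{thC} are proved in the appendix.

\section{Preliminaries}

\subsection{Normal form for two seasons}\label{s21}
Let $n=2$, and put
\[
f=T_1f_1,\qquad g=-(T-T_1)f_2,\qquad h=f-g .
\]
Write $\phi_f^t$ for the flow of $f$, and $\phi_f=\phi_f^1$. Rescaling time in each season, as in \cite[Lemma 2.1]{THZ}, gives $P=\phi_g^{-1}\circ\phi_f$. So periodic solutions correspond to zeros of $\phi_f-\phi_g$, with the same multiplicities. If $h\equiv0$ there are no limit cycles, so we assume $h\not\equiv0$.

\begin{lemma}\label{const}
The constant solutions are the common zeros of $f$ and $g$. The multiplicity of such a solution equals its order as a zero of $h$.
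\end{lemma}

\begin{proof}
The first assertion is clear. Differentiating $t\mapsto\phi_g^{1-t}(\phi_f^t(x))$ gives
\[
\phi_f(x)-\phi_g(x)=\int_0^1(\phi_g^{1-t})'\big(\phi_f^t(x)\big)\,h\big(\phi_f^t(x)\big)\,dt
\]
near a common zero $\xi$. The first factor is positive, and $\phi_f^t(x)-\xi\sim e^{tf'(\xi)}(x-\xi)$. The second assertion follows.
\end{proof}

Put $r=h/g$ and $d\mu=ds/|f(s)|$. A \emph{window} is a compact interval $W\subset\{fg>0\}$ with $\mu(W)=1$. A non-constant periodic solution crosses a window once in each season. Since $\int_Wr\,d\mu=\int_Wds/|g|-1$, these solutions correspond exactly to the windows with $\int_Wr\,d\mu=0$. In particular, every periodic solution passes through a zero of $h$.

Fix a component $E$ of $\{fg>0\}$. Changing the signs of both $f$ and $g$ inverts $\phi_f$ and $\phi_g$ and does not affect multiplicities, so we may assume $f,g>0$ on $E$. Let $X$ be a maximal solution of $X'=f(X)$ in $E$, and define
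\begin{equation}\label{M}
w(t)=r(X(t)),\qquad M(t)=\int_t^{t+1}w(\tau)\,d\tau .
\end{equation}
Near a zero of $M$ we have $M(t)=\int_{\phi_g(x)}^{\phi_f(x)}ds/g(s)$ with $x=X(t)$. Hence the zeros of $M$ correspond to the periodic solutions in $E$, with the same multiplicities.

\subsection{Families of words}
The inverse of a word is a word of the same length. A \emph{family} on a compact interval $I$ is a word $W_s$ whose affine maps depend smoothly on a parameter $s$ near $0$, with $W_0$ defined on $I$. Its \emph{field} is
\[
v=\frac{\partial_sW_s|_{s=0}}{W_0'} .
\]
Thus $W_0^{-1}\circ W_s=\id+sv+O(s^2)$ in $C^1$ near $I$. The family is \emph{closed} if $W_0=\id$ on $I$. For $K>0$ let
\[
Q_s(x)=-\frac1K\log\big(e^{-Kx}-Ks\big),\qquad \chi(x)=-\frac1Ke^{-Kx}.
\]
Then $Q_s$ is a closed family of length $2$ with field $e^{Kx}$, and $\chi$ is a word of length $1$.

\begin{lemma}\label{expo}
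Let $\Phi_1,\dots,\Phi_k$ be words on $I$, depending on $K$, such that $K(\Phi_j-\id)\to\omega_j$ and $\Phi_j'\to1$ uniformly on $I$ as $K\to\infty$, with $\omega_j$ continuous. Let $\Delta_1=\Phi_1$, and for $j\ge2$ let $\Delta_j$ be a word equal to $\Phi_j\circ\Phi_{j-1}^{-1}$ on $\Phi_{j-1}(I)$. For real $c_1,\dots,c_k$ put
\[
W_s=Q_{c_ks}\circ\Delta_k\circ\dots\circ Q_{c_1s}\circ\Delta_1\circ\chi^{-1}.
\]
Then $W_s$ and $\chi\circ\Phi_k^{-1}\circ W_s$ are families on $\chi(I)$ with the same field $v$, the second one is closed, and $v\circ\chi\to\sum_jc_je^{\omega_j}$ uniformly on $I$.
\end{lemma}

\begin{proof}
We have $W_0=\Phi_k\circ\chi^{-1}$. By the chain rule,
\[
v(\chi(x))=\chi'(x)\sum_jc_j\frac{e^{K\Phi_j(x)}}{\Phi_j'(x)}=\sum_jc_j\frac{e^{K(\Phi_j(x)-x)}}{\Phi_j'(x)}.\qedhere
\]
\end{proof}

\subsection{Approximation of words}
\begin{lemma}\label{approx}
Let $\mathcal B$ be a set of increasing homeomorphisms between open intervals, closed under inversion. Suppose that
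\begin{itemize}
\item[(a)] $\exp$ is a locally uniform limit of maps $A\circ\kappa\circ A'$, with $\kappa\in\mathcal B$ and $A,A'$ increasing affine maps;
\item[(b)] for each $\sigma\in(0,1)$, the map $x\mapsto\sigma x$ is a locally uniform limit of maps $\tau\circ\kappa\circ\tau'$, with $\kappa\in\mathcal B$ and $\tau,\tau'$ translations.
\end{itemize}
Then on each compact interval in its domain, a word of length $n$ is a uniform limit of maps
\begin{equation}\label{blocks}
\tau_N\circ\kappa_N\circ\dots\circ\tau_1\circ\kappa_1\circ\tau_0,\qquad N=2n+1,
\end{equation}
with $\kappa_i\in\mathcal B$ and translations $\tau_i$.
\end{lemma}

\begin{proof}
By taking inverses and limits, (a) extends to $\log$, and (b) extends to all increasing affine maps. First replace the $n$ letters $\ell_i$ using (a). Then replace the $n+1$ resulting affine maps using (b).
\end{proof}

The sign conditions in Theorem \ref{thB} survive small uniform perturbations. A Poincar\'e map that satisfies them is analytic and not the identity, so it gives a limit cycle in each of the intervals.

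\section{Proofs of Theorems \ref{thA} and \ref{thB}}

\subsection{The equation with two seasons}
We keep the notation of Subsection \ref{s21}. If $r$ is constant, then $M$ has no zeros, so we assume that it is not.

We may replace $h$ by $-h$, and we may replace $f(s),g(s),h(s)$ by $f(-s)$, $g(-s)$, $h(-s)$. These operations turn $M(t)$ into $-M(t)$ and $M(-1-t)$, and they preserve the number of windows with $\int_Wr\,d\mu=0$ in every component. So we only assume $h=\pm(f-g)$. Then $f/g=\varrho(r)$, where $\varrho(\lambda)=1\pm\lambda$.

Put $p_\lambda=h-\lambda g$. We use the following three facts.
\begin{itemize}
\item[(F1)] On $\{g\ne0\}$ the function $r$ takes each value $\lambda$ at most three times, counted with multiplicities, namely at roots of $p_\lambda$.
\item[(F2)] If $r(s)=\lambda$, then $f(s)r'(s)=\varrho(\lambda)p_\lambda'(s)$.
\item[(F3)] If $x<y$ lie in $E$, $r(x)=r(y)=\lambda$ and $r\ne\lambda$ on $(x,y)$, then $r$ has exactly one critical point in $(x,y)$.
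\end{itemize}
The first two are immediate. For (F3), let $e$ be a point where $|r-\lambda|$ is largest on $[x,y]$, and suppose that $e'$ is another critical point. If $r(e')=r(e)$, this value is taken four times. Otherwise $r-r(e')$ changes sign on each side of $e$, so it has at least three zeros on the side of $e'$ and one on the other side. Both cases contradict (F1).

We have $M'(t)=w(t+1)-w(t)$. So at a critical point $t$ of $M$, the ends of the window $[x,y]=[X(t),X(t+1)]$ have a common \emph{level} $\lambda=r(x)=r(y)$. We call $t$ a \emph{cap} if $r>\lambda$ on $(x,y)$, a \emph{cup} if $r<\lambda$ on $(x,y)$, and a \emph{wave} otherwise. By (F1), $r'(x)$ and $r'(y)$ do not both vanish. Hence $M''<0$ at a cap and $M''>0$ at a cup.

We call $t$ \emph{inner} if $M$ has zeros $t_-,t_+$ with $t_-\le t\le t_+$. The windows of $t_-$ and $t_+$ show that
\begin{itemize}
\item[(F4)] if $t$ is inner, then $r$ takes both signs on $E\cap(-\infty,y]$ and on $E\cap[x,\infty)$.
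\end{itemize}

\begin{lemma}\label{nowave}
If there is no inner wave, then the number of zeros of $M$, counted with multiplicities, is at most the number of sign changes of $h$ on $E$.
\end{lemma}

\begin{proof}
All inner critical points are nondegenerate, so the zeros of $M$ are isolated and at most double. Take finitely many consecutive zeros, of total multiplicity $N$. The case $N=1$ is clear, so let $N\ge2$. Select the double zeros and, in each gap between the zeros, a point where $|M|$ is largest. This gives $N-1$ inner critical points, which are alternately caps with $M\ge0$ and cups with $M\le0$.

Let $e_i$ be the critical point of $r$ inside the $i$-th of their windows. Then $r(e_i)>0$ for a cap and $r(e_i)<0$ for a cup. Also $e_i<e_{i+1}$, since otherwise both points would be interior to the $i$-th window, contrary to (F3).

Suppose that the first selected point is a cap, with window $[x,y]$. By (F4), $r$ is negative somewhere in $E\cap(-\infty,y]$. The minimum of $r$ on $[x,y]$ is $r(x)$, so $r$ is negative at a point to the left of $e_1$. The same argument applies to a cup, and to the last selected point. We obtain $N+1$ points at which $r$ alternates in sign.
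\end{proof}

Waves cannot occur if $f$ and $g$ have a common zero, because $p_\lambda$ would have four roots. So Lemmas \ref{const} and \ref{nowave} already contain the case treated in \cite{THZ}. The general case needs two more lemmas.

\begin{lemma}\label{wave}
If there is an inner wave, then $M$ has at most three zeros, counted with multiplicities.
\end{lemma}

\begin{proof}
Let $\lambda_0$ be the level of the wave. Then $p_{\lambda_0}$ is a cubic with roots $x_0<z_0<y_0$, and $[x_0,y_0]$ is a window. By the two symmetries, we may assume that its leading coefficient is positive and that $\lambda_0\le0$.

Let $e\in(x_0,z_0)$ and $e'\in(z_0,y_0)$ be the critical points of $r$ given by (F3). Put $\lambda_+=r(e)$ and $\lambda_-=r(e')$. Each value in $[\lambda_-,\lambda_+]$ is taken at least twice on $[x_0,y_0]$, hence at most once, and simply, elsewhere. It follows that
\[
E_0=\{s\in E:\lambda_-\le r(s)\le\lambda_+\}
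\]
is an interval, with $r'<0$ on $(e,e')$ and $r'>0$ on $E_0\setminus[e,e']$. Moreover, $r<\lambda_-$ on the part of $E$ to the left of $E_0$, and $r>\lambda_+$ on the part to the right. By (F4), $\lambda_-<0<\lambda_+$, and the window of every inner critical point lies in $E_0$.

For such a window $[x,y]$, a cap has $x<e<y\le e'$, a wave has $x<e$ and $y>e'$, and a cup has $x\ge e$. So, as $t$ increases, the caps come first, then the waves, and then the cups.

The levels that are taken at three distinct points $x<z<y$ of $E_0$ form an interval. On it, $x$ and $y$ have positive derivatives with respect to $\lambda$, and $z$ has negative derivative. By (F2),
\[
q(\lambda):=\frac{f(x)r'(x)}{f(y)r'(y)}=\frac{p_\lambda'(x)}{p_\lambda'(y)}=\frac{z-x}{y-z},
\]
and therefore $q'<0$. At a wave we have $M''(t)=w'(t+1)\big(1-q(\lambda)\big)$ with $w'(t+1)>0$, and the level increases from one wave to the next. Consequently, along the inner critical points,
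\begin{equation}\label{order}
\text{$M''$ is first negative, then zero at most once, and then positive.}
\end{equation}

Suppose that $M''(t_1)=0$ at an inner wave. Define $\sigma(t)$ near $t_1$ by $w(\sigma(t))=w(t)$ and $\sigma(t_1)=t_1+1$. Then $\sigma'=q\circ w$, so $\sigma'(t_1)=1$ and $\sigma''(t_1)<0$. From $M'(t)=w(t+1)-w(\sigma(t))$ we get
\[
M'''(t_1)=-w'(t_1+1)\,\sigma''(t_1)>0 .
\]
So $M'>0$ on both sides of $t_1$. An adjacent inner critical point would have $M''\ge0$ if it lay on the left, and $M''\le0$ if it lay on the right. By \eqref{order}, there is none.

If instead all inner critical points are nondegenerate, then the signs of $M''$ alternate, and \eqref{order} allows at most two of them. In both cases $M'$ has at most two inner zeros, counted with multiplicities. Rolle's theorem completes the proof.
\end{proof}

\begin{lemma}\label{outside}
If there is an inner wave, then every periodic solution lies in $E$.
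\end{lemma}

\begin{proof}
We keep the notation and normalization of the previous proof. Recall that $f$ and $g$ have no common zero. Since $\lambda_0\le0<\lambda_+$, the polynomial $h$ has two zeros in $[x_0,z_0]$. If it has no real zero outside $E$, we are done. So assume that $h$ is a cubic whose third zero is outside $E$.

Then $r$ is negative and increasing on $E\cap[y_0,\infty)$. It has a limit $\lambda_\infty\in(\lambda_0,0]$ at the right end of $E$. Since $\varrho>0$ on $[\lambda_0,\lambda_+]$, the quotient $f/g$ has a finite positive limit there, so this end is $+\infty$. Hence $f$ and $g$ are cubics with positive leading coefficients. The leading coefficient of $p_\lambda$ is a positive multiple of $\lambda_\infty-\lambda$, and $\lambda_\infty<0$ because $h$ is a cubic.

Let $\lambda_\infty<\lambda<\lambda_+$. Then $p_\lambda$ has two roots $z_1(\lambda)<z_2(\lambda)$ in $(x_0,z_0)$ and is positive between them. Its leading coefficient is negative, so its third root satisfies $z_*(\lambda)<z_1(\lambda)$. This root depends smoothly and injectively on $\lambda$, and it tends to $-\infty$ as $\lambda\downarrow\lambda_\infty$. It is not a zero of $fg$, because there is no common zero and $\varrho(\lambda)>0$. So it lies in the leftmost component $E'$ of $\{fg\ne0\}$, on which $f,g<0$. In particular $E'$ contains the third zero of $h$, and only $E'$ remains to be examined. We have
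\[
\{s\in E':r\le\lambda\}=(-\infty,z_*(\lambda)],\qquad \{s\in E:r>\lambda\}=(z_1(\lambda),z_2(\lambda)).
\]

The order of the roots gives
\[
\frac{|p_\lambda'(z_*)|}{|p_\lambda'(z_1)|}=\frac{z_2-z_*}{z_2-z_1}>1 .
\]
By (F2), a root $z(\lambda)$ sweeps $\mu$-measure at the rate $1/(\varrho(\lambda)|p_\lambda'(z)|)$. Integrating from $\lambda_\infty$ to $\lambda$, we obtain $\mu((-\infty,z_*(\lambda)])<\mu([x_0,z_1(\lambda)])$. Therefore
\[
\mu\{s\in E':r\le\lambda\}+\mu\{s\in E:r>\lambda\}<\mu([x_0,y_0])=1 .
\]
For any windows $W\subset E$ and $W'\subset E'$, it follows that
\[
\mu\{s\in W':r>\lambda\}>\mu\{s\in W:r>\lambda\},\qquad \lambda_\infty<\lambda<\lambda_+ .
\]
For all other $\lambda$ the weak inequality holds, since $r>\lambda_\infty$ on $E'$ and $r\le\lambda_+$ on $E$. Hence $\int_{W'}r\,d\mu>\int_Wr\,d\mu$. As the wave is inner, we can choose $W$ so that the right side is zero. Thus $E'$ contains no periodic solution.
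\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
If some component of $\{fg>0\}$ has an inner wave, apply Lemmas \ref{wave} and \ref{outside}. Otherwise, by Lemmas \ref{const} and \ref{nowave}, the total multiplicity of the limit cycles is at most the number of real zeros of $h$ counted with multiplicities, which is at most three. The example $f_1=f_2=x-x^3$ attains the bound.
\end{proof}

\subsection{Words with many fixed points}
The induction is carried out on the following property.

\begin{definition}
We say that $\mathsf O(n,N)$ holds if, for every finite set $S\subset(0,\infty)$ and all $R,\eta>0$, there exist
\begin{itemize}
\item a compact interval $I$, disjoint compact intervals $J_1,\dots,J_N\subset I$, and homeomorphisms $\zeta_i:J_i\to[-R,R]$;
\item for each $\alpha\in S$, a family on $I$ of length at most $n$ whose field $v_\alpha$ satisfies $|v_\alpha-e^{\alpha\zeta_i}|<\eta$ on $J_i$ for every $i$.
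\end{itemize}
We say that $\mathsf C(n,N)$ holds if the families can moreover be taken closed.
\end{definition}

The families $Q_s$ with $K=\alpha$ show that $\mathsf C(2,1)$ holds.

A \emph{crossing} of a finite list of smooth functions is a point at which one of them has a simple zero and all the others are negative. We need a list with many crossings in which consecutive members differ by a constant and a single exponential.

\begin{lemma}\label{pattern}
For every $k\ge6$ there are real $b_l,\gamma_j$ and positive $\alpha_l$ such that the list
\[
F_j(\zeta)=\gamma_j+\sum_{l=1}^jb_le^{\alpha_l\zeta},\qquad j=1,\dots,k,
\]
has at least $4k-10$ crossings.
\end{lemma}

\begin{proof}
We use the variable $y=e^\zeta$ and write $S_j(y)=\sum_{l\le j}b_ly^{\alpha_l}$. Put
\begin{align*}
G_+(y)&=-(y-4)^2(y-5)^2(y^2+2)\\
&=-y^6+18y^5-123y^4+396y^3-642y^2+720y-800,\\
G_-(y)&=G_+(6-y)=G_+(y)-216(y-3).
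\end{align*}
Both polynomials are nonpositive. The first has double zeros at $4$ and $5$, and the second at $1$ and $2$.

\emph{The first six terms.} We take them to be
\[
-642y^2,\quad 720y,\quad -123y^4,\quad 18y^5,\quad -y^6,\quad 396y^3,
\]
so that $S_6=G_++800$. For $2\le j\le5$ we have $S_j'(0)>0>S_j'(1)$ and $S_j''<0$ on $[0,1]$. Also $S_3'<S_5'<S_4'<S_2'$ on $(0,1]$. Hence $S_2,\dots,S_5$ have nondegenerate maxima at four distinct points of $(0,1)$.

Since
\[
S_5'=720-1284y-6y^3(82-15y+y^2),\qquad S_4'=720-1284y-6y^3(82-15y),
\]
the functions $S_2,S_3,S_5$ decrease on $[1,\infty)$, and $S_4$ decreases on $[1,5.4]$. By Descartes' rule, $S_4'$ has only two positive zeros. So $S_4$ returns to the value of its local maximum at exactly one point $y^*>5.4$, and $S_4'(y^*)>0$.

\emph{The remaining terms.} For $j\ge7$ we take $(b_j,\alpha_j)$ near $((-1)^j216,1)$. Then, up to a constant, $S_j$ is close to $G_+$ for even $j$ and to $G_-$ for odd $j$. It has two nondegenerate maxima $y_j<y_j'$ near the zeros of that polynomial. We require
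\[
S_j(y_j)=S_j(y_j').
\]
The derivative of $S_j(y_j')-S_j(y_j)$ with respect to $b_j$ is $(y_j')^{\alpha_j}-y_j^{\alpha_j}\ne0$. So this requirement determines $b_j$, successively in $j$, as an analytic function of $\alpha_7,\dots,\alpha_j$ near $(1,\dots,1)$.

Let a dot denote the derivative with respect to $\alpha_j$. The function $\dot S_j=y^{\alpha_j}(\dot b_j+b_j\log y)$ has equal values at $y_j$ and $y_j'$. Its derivative in $y$ has exactly one positive zero, which lies strictly between these points by Rolle's theorem. Hence $\dot y_j=-\dot S_j'(y_j)/S_j''(y_j)\ne0$, and likewise $\dot y_j'\ne0$. The maxima of $S_i$ for $i<j$ do not depend on $\alpha_j$. So for a generic $(\alpha_7,\dots,\alpha_k)$ near $(1,\dots,1)$, all the maxima are at distinct points.

\emph{The constants.} For $j\ge2$, choose $\gamma_j$ so that $F_j$ vanishes at the maxima found above. On $[0,y^*]$ these functions are nonpositive. They vanish only at $4+2(k-5)$ distinct nondegenerate maxima and, for $F_4$, at $y^*$. Now add a small $\varepsilon>0$ to $\gamma_2,\dots,\gamma_k$ and put $\gamma_1=\varepsilon$. Each maximum gives two crossings. There is one more crossing near $y^*$, and $F_1=\varepsilon-642y^2$ gives one near $0$. The total is $2(2k-6)+2=4k-10$.
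\end{proof}

\begin{proposition}\label{ind}
The following implications hold.
\begin{itemize}
\item[(i)] $\mathsf C(n,N)$ implies $\mathsf O(18n+37,\,62N)$.
\item[(ii)] $\mathsf O(n,N)$ implies $\mathsf C(36n+34,\,31N)$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with the part common to both statements. Suppose that
\[
F_j(\zeta)=\gamma_j+\sum_{\beta\in S_0}b_{j\beta}e^{\beta\zeta},\qquad j=1,\dots,k,
\]
is a list with $L$ crossings in $(-R_0,R_0)$, where $S_0\subset(0,\infty)$ is finite. Let $S,R,\eta$ be given. We choose three parameters, in the following order.

First take $\Lambda$ large. Near a crossing at which $F_j$ vanishes, $\zeta'=\Lambda F_j$ maps a small compact interval $Z$ homeomorphically onto $[-R,R]$. These $L$ intervals are disjoint. Since the other members of the list are negative at the crossing,
\[
\Big|\sum_le^{\alpha\Lambda F_l}-e^{\alpha\zeta'}\Big|<\frac\eta3\quad\text{on }Z,\qquad\alpha\in S .
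\]

Next apply the hypothesis with $S_0$, $R_0$ and a small $\eta_0$, obtaining $I$, $J_i$, $\zeta_i$ and fields $v_\beta$. For $\alpha\in S$ put
\[
\omega_j=\alpha\Lambda\sum_\beta b_{j\beta}v_\beta,\qquad c_j=e^{\alpha\Lambda\gamma_j}.
\]
If $\eta_0$ is small enough, then $\sum_jc_je^{\omega_j}$ is within $\eta/3$ of $\sum_je^{\alpha\Lambda F_j\circ\zeta_i}$ on every $J_i$.

Finally apply Lemma \ref{expo} with one large $K$ for all $\alpha\in S$. It gives families on $\chi(I)$ with the required fields on the $LN$ intervals $\chi(\zeta_i^{-1}(Z))$, the new coordinates being $\zeta'\circ\zeta_i\circ\chi^{-1}$. It remains to specify the lists and the words $\Phi_j$, and to count the lengths.

(i) Take the list of Lemma \ref{pattern} with $k=18$, so that $L=62$. Let $\Psi^{\beta}_s$ be the closed family with field $v_\beta$. Put
\[
\Delta_j=\Psi^{\alpha_j}_{\alpha\Lambda b_j/K},\qquad \Phi_j=\Delta_j\circ\dots\circ\Delta_1 .
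\]
Then $\Phi_j=\id+\omega_j/K+O(K^{-2})$ in $C^1(I)$. The family $W_s$ of Lemma \ref{expo} has length at most $18(n+2)+1$.

(ii) Take the $16$ functions
\[
F_j(\zeta)=\tfrac19-(e^\zeta-j)^2,\qquad j=0,\dots,15 .
\]
They have $31$ crossings, at $e^\zeta=\frac13$ and at $e^\zeta=j\pm\frac13$ for $1\le j\le15$. Let $U_s$ and $V_s$ be the families with fields $v_1$ and $v_2$. Put $s_j=-2j\alpha\Lambda/K$ and
\[
\Phi_0=V_0^{-1}\circ V_{-\alpha\Lambda/K},\qquad \Phi_j=U_{s_j}^{-1}\circ U_0\circ\Phi_0\quad(1\le j\le15).
\]
Then $\Phi_j=\id+\alpha\Lambda(2jv_1-v_2)/K+O(K^{-2})$ in $C^1(I)$, as required. The word $\Phi_0$ has length at most $2n$, and so has each of the $15$ words
\[
\Delta_j=U_{s_j}^{-1}\circ U_{s_{j-1}} .
\]
The word $\Phi_{15}^{-1}$ has length at most $4n$. The $16$ factors $Q$ and the two factors $\chi^{\pm1}$ contribute $34$. So the closed family of Lemma \ref{expo} has length at most $36n+34$.
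\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
By Proposition \ref{ind}, $\mathsf C(n,N)$ implies $\mathsf C(n',1922N)$ with $n'=648n+1366$. Note that $n'+3\le648(n+3)$. Starting from $\mathsf C(2,1)$, we obtain $\mathsf C(5\cdot648^j,1922^j)$.

Take $S=\{1\}$, $R=1$ and $\eta=1/10$, and let $\Psi_s$ be the resulting closed family. The word $P=\Psi_s-s$ satisfies $P-\id=s(v_1-1)+O(s^2)$. At the two ends of each $J_i$, the values of $v_1$ are within $1/10$ of $e$ and $1/e$. So $P$ has the required property for small $s>0$.
\end{proof}

\section{Applications}

In the first two applications we use the variable $u=1/x>0$, in which $x'=a(t)x^3+b(t)x^2$ becomes $u'=-a(t)/u-b(t)$. Since $\vartheta>7/6$, constant factors in the number of steps or in the degree do not affect the stated bounds.

\subsection{Application 1}
\begin{proof}[Proof of Theorem \ref{thC}(ii)]
Let $\mathcal B$ be the set of time-one maps of the equations $u'=p/u+q$ on $u>0$, with $p,q\in\R$. It is closed under inversion. We check the hypotheses of Lemma \ref{approx}, letting $R\to\infty$.

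For $p=-q=2R$, the map $\kappa$ satisfies
\[
(\kappa(u)-1)e^{\kappa(u)}=e^{-2R}(u-1)e^u .
\]
Hence $R^{-1}e^{R+1}\big(\kappa(R+x)-1\big)\to e^x$, which is (a).

For $q=0$ and $2p=(\sigma^{-2}-1)R^2$ we have $\kappa(u)=\sqrt{u^2+2p}$. Hence $\kappa(R+x)-R/\sigma\to\sigma x$, which is (b).

Now take a word of length $n$ from Theorem \ref{thB}, and a compact interval $I$ in its domain that contains all the intervals of the theorem. Conjugate by a translation so that $I$ and its image lie in $(0,\infty)$. In an approximation \eqref{blocks}, each translation then moves positive numbers to positive numbers, so it is given by a step with $p=0$. Thus \eqref{blocks} is the Poincar\'e map of an equation with $4n+3$ steps and $c_i=d_i=0$. The assertion follows from Theorem \ref{thB}.
\end{proof}

\subsection{Application 2}
Here a large drift will confine the nonlinear term to short time intervals. On each of them the limiting equation is
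\begin{equation}\label{kick}
\frac{dU}{ds}=\frac{p}{U+s^2},\qquad s\in\R,\quad U+s^2>0 .
\end{equation}

\begin{lemma}\label{airy}
For $p\ne0$, equation \eqref{kick} has a transition map $\kappa_p:U(-\infty)\mapsto U(+\infty)$. The set $\mathcal B=\{\kappa_p:p\ne0\}$ satisfies the hypotheses of Lemma \ref{approx}.
\end{lemma}

\begin{proof}
Let $p=1$ and $U_-\in\R$. We use the classical reduction to the Airy equation. Let $\psi\not\equiv0$ solve $\psi''+U\psi=0$ with $\psi(U_-)=0$, and let $U_+$ be its next zero. On $(U_-,U_+)$ the function $s=-\psi'/\psi$ goes from $-\infty$ to $+\infty$ and satisfies $ds/dU=U+s^2$. The right side is positive near $U_-$ and would have derivative $1$ at a zero, so it stays positive. Hence the inverse function solves \eqref{kick}, and $\kappa_1(U_-)=U_+$ defines a smooth increasing map on $\R$. Scaling and time reversal give
\[
\kappa_p(U)=p^{2/3}\kappa_1(p^{-2/3}U),\qquad\kappa_{-p}=\kappa_p^{-1}\qquad(p>0).
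\]

The quotient $\mathrm{Ai}(-U)/\mathrm{Bi}(-U)$ has positive derivative away from its poles, and it is asymptotic to $\frac12\exp(-\frac43|U|^{3/2})$ as $U\to-\infty$, see \cite[\S\S9.2, 9.7]{DLMF}. If $U$ lies to the left of the first pole, then $\kappa_1(U)$ is the point between the first two poles at which the quotient has the same value. Therefore
\[
\kappa_1(U)=U^*+(C_0+o(1))\exp\big(-\tfrac43|U|^{3/2}\big),\qquad U\to-\infty,
\]
with constants $U^*$ and $C_0>0$. Substituting $U=-R+x/(2\sqrt R)$ and letting $R\to\infty$ gives (a).

The map $\kappa_1$ is bounded below, and $\kappa_1(U)-U\to0$ as $U\to+\infty$ by Sturm's comparison theorem. So $\kappa_1'$ takes every value $\sigma\in(0,1)$, say at $U_0$. As $p\to\infty$,
\[
\kappa_p(p^{2/3}U_0+x)-\kappa_p(p^{2/3}U_0)\to\sigma x,
\]
which is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
By Theorem \ref{thB} and Lemmas \ref{approx} and \ref{airy}, it suffices to approximate a composition \eqref{blocks} of maps $\kappa_{p_1},\dots,\kappa_{p_N}$ by Poincar\'e maps of equations \eqref{trig} of degree $N$, up to conjugacy.

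Put $t_j=2\pi j/N$ for $1\le j\le N$, and put $t_0=\pi/N$ and $t_{N+1}=t_0+2\pi$. Choose trigonometric polynomials $p$ and $q$ of degree at most $N$ such that
\[
p(t_j)=p_j\quad(1\le j\le N),\qquad \int_{t_j}^{t_{j+1}}q=\tau_j(0)\quad(0\le j\le N).
\]
For $q$ one can take a constant plus the derivative of an interpolating trigonometric polynomial. For large $\lambda$ and $\nu=N\sqrt{\lambda/2}$, consider
\[
u'=\frac{\nu p(t)}{u}+q(t)+\lambda N\sin Nt .
\]
This is an equation \eqref{trig} of degree at most $N$. We study its Poincar\'e map on $[t_0,t_{N+1}]$ in the variable $U=u-\lambda(1-\cos Nt)$.

On $|t-t_j|\le\pi/N$, put $s=\nu(t-t_j)$ and $V=U-\int_{t_j}^tq$. Then
\begin{equation}\label{V}
\frac{dV}{ds}=\frac{p(t)}{V+\int_{t_j}^tq+\lambda(1-\cos Nt)} .
\end{equation}
As $\lambda\to\infty$, the quantity $\lambda(1-\cos Nt)$ tends to $s^2$ locally uniformly, and it is at least $4s^2/\pi^2$ on the whole interval.

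Take the solutions of \eqref{kick} with $p=p_j$ whose initial values lie in a compact subset of the domain of $\kappa_{p_j}$. In a thin uniform tube around them, and for large $\lambda$, the denominator in \eqref{V} is at least a positive constant times $1+s^2$. So the right side of \eqref{V}, extended by zero to all $s$, and its $V$-derivative have a common integrable majorant. The right side converges pointwise to that of \eqref{kick}. By dominated convergence and Gronwall's inequality, the transition map of \eqref{V} tends to $\kappa_{p_j}$ locally uniformly, and $u$ stays positive.

Returning to $U$ and composing over $j$, we find that the Poincar\'e map tends to \eqref{blocks} locally uniformly.
\end{proof}

\subsection{Application 3}
We use the following result.

\begin{proposition}[{\cite[Theorem 2.10]{LQS}}]\label{host}
Let $W$ be a composition of $n$ maps $x\mapsto a+cx^\nu$, with $c,\nu>0$, whose exponents have product $1$. Suppose that $W$ and all its partial compositions are positive on a compact interval $I\subset(0,\infty)$, and that $W$ has $N$ fixed points with $W'\ne1$ in the interior of $I$. Then some planar polynomial vector field of degree at most $20\max\{2,\lceil\sqrt n/2\rceil\}$ has $N$ hyperbolic limit cycles.
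\end{proposition}

\begin{proof}[Proof of Corollary \ref{corE}]
Take a word of length $n$ from Theorem \ref{thB}, conjugated by a translation so that the relevant interval and its image lie in $(0,\infty)$. We make three arbitrarily small perturbations.
\begin{itemize}
\item Replace $\exp x$ by $(1+x/r)^r$ and $\log x$ by $r(x^{1/r}-1)$, with $r$ large.
\item Compose with $x\mapsto\frac R\nu\big((1+x/R)^\nu-1\big)$, where $\nu$ makes the product of the exponents equal to $1$ and $R$ is then taken large.
\item Add a small constant so that every fixed point has derivative different from $1$. This is possible by Sard's theorem.
\end{itemize}
Grouping each power with the affine map that follows it, we obtain a composition of $n+2$ maps as in Proposition \ref{host}. It still has a fixed point in each interval of Theorem \ref{thB}. Hence $H(D)$ is at least a positive constant times $D^{2\vartheta}$ for large $D$, and $2\vartheta>7/3$.
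\end{proof}

\section{Appendix}

\subsection{Proof of Theorem \ref{thC}(i)}
We use a first-order perturbation, as in \cite{Lins}. Take $n$ steps of unit length and, with $u=1/x$, consider
\[
u'=q_i+\varepsilon\Big(\frac{p_i}u+\beta+\gamma u\Big),\qquad q_1=\dots=q_{n-1}=1,\quad q_n=1-n,\quad p_n=0 .
\]
This is an equation \eqref{step} with $d_i=0$. For $\varepsilon=0$ all solutions with $u(0)>0$ are periodic. As the parameters vary, the first-order term of the displacement runs over the span of
\[
1,\qquad u,\qquad \log\frac{u+i}{u+i-1}\quad(1\le i\le n-1).
\]
These $n+1$ functions are linearly independent on $(0,\infty)$. So their evaluation matrix is invertible at some $n+1$ points, and some combination has alternating signs there. For small $\varepsilon$ this gives $n$ limit cycles with $x>0$. The solution $x=0$ is one more. \qed

\subsection{Proof of Theorem \ref{thC}(iii)}
We use Khovanskii's theorem \cite{Kh}. Consider $k$ equations on $\R^k$ that are polynomials of degree at most $\beta$ in the coordinates and in a Pfaffian chain of length $r$ and degree at most $\alpha$. Then the system has at most $2^{r(r-1)/2}\beta^k(k\alpha+k\beta)^r$ nondegenerate solutions.

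Rescale each step to unit length and omit the steps with $f_i\equiv0$. Suppose that $P-\id$ has at least $N$ isolated zeros. For small $\varepsilon>0$, each of them has a solution of $|P(x)-x|=\varepsilon$ on either side. So $P(x)-x=\delta$ has at least $N$ solutions for $\delta=\varepsilon$ or $\delta=-\varepsilon$.

At most $3n$ initial values reach a zero of $f_i$ during step $i$ for some $i$. For generic $\varepsilon$, the solutions above avoid these values and are simple. They give nondegenerate solutions of
\[
\Gamma_i(x_i)-\Gamma_i(x_{i-1})=1\quad(1\le i\le n),\qquad x_n-x_0=\delta .
\]
Here $\Gamma_i$ is a primitive of $1/f_i$ on the component of $\{f_i\ne0\}$ that contains $x_{i-1}$ and $x_i$.

There are at most $4^n$ choices of components. For each choice, every $x_j$ ranges over an open interval. Parametrize it by $y_j\in\R$, taking $x_j$ to be an affine function of $y_j$, of $e^{y_j}$, or of $(1+e^{y_j})^{-1}$. The functions $e^{y_j}$ and $(1+e^{y_j})^{-1}$, followed by $1/f_i(x_j)$ and $\Gamma_i(x_j)$ for $j=i-1,i$, form a Pfaffian chain on $\R^{n+1}$ of length $O(n)$ and bounded degree. Khovanskii's theorem gives $N\le2^{Cn^2}$. \qed

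\begin{thebibliography}{99}

\bibitem{CL} C. J. Christopher and N. G. Lloyd, Polynomial systems: a lower bound for the Hilbert numbers, \emph{Proc. Roy. Soc. London Ser. A} 450 (1995), 219--224.

\bibitem{DR} F. Dumortier and R. Roussarie, Multi-layer canard cycles and translated power functions, \emph{J. Differential Equations} 244 (2008), 1329--1358.

\bibitem{GL} A. Gasull and J. Llibre, Limit cycles for a class of Abel equations, \emph{SIAM J. Math. Anal.} 21 (1990), 1235--1244.

\bibitem{HZ} S.-B. Hsu and X.-Q. Zhao, A Lotka--Volterra competition model with seasonal succession, \emph{J. Math. Biol.} 64 (2012), 109--130.

\bibitem{HTV} J. Huang, J. Torregrosa and J. Villadelprat, On the number of limit cycles in generalized Abel equations, \emph{SIAM J. Appl. Dyn. Syst.} 19 (2020), 2343--2370.

\bibitem{Kh} A. G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr. 88, Amer. Math. Soc., 1991.

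\bibitem{LH} H. Liang and J. Huang, Bifurcation of limit cycles in a class of piecewise smooth generalized Abel equations with two asymmetric zones, arXiv:2603.25149.

\bibitem{Lins} A. Lins Neto, On the number of solutions of the equation $dx/dt=\sum_{j=0}^na_j(t)x^j$, $0\le t\le1$, for which $x(0)=x(1)$, \emph{Invent. Math.} 59 (1980), 67--76.

\bibitem{LQS} J. Liu, C. Qin and X. Sun, A power lower bound for the Hilbert numbers of planar polynomial vector fields, arXiv:2611.37789.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, 2010.

\bibitem{Pan} D. Panazzolo, Solutions of the equation $a_n+(a_{n-1}+\cdots(a_2+(a_1+x^{r_1})^{r_2}\cdots)^{r_n}=bx$, arXiv:2405.03179.

\bibitem{Pliss} V. A. Pliss, \emph{Nonlocal Problems of the Theory of Oscillations}, Academic Press, 1966.

\bibitem{THZ} R. Tian, J. Huang and Y. Zhao, On the study of the limit cycles for a class of population models with time-varying factors, arXiv:2410.21848.

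\bibitem{Xiao} D. Xiao, Dynamics and bifurcations on a class of population model with seasonal constant-yield harvesting, \emph{Discrete Contin. Dyn. Syst. Ser. B} 21 (2016), 699--719.

\end{thebibliography}

\end{document}
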